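\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, latexsym}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\hh}{{\mathbb H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The fifteen theorem in ranks three and four]{The fifteen theorem for ternary and quaternary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11E12, 11E20, 11E25}
\keywords{Integral quadratic forms, exceptional sets, universality criterion sets, neighbors}

\begin{abstract}
A positive definite integral quadratic form is $n$-universal if it represents every such form in $n$ variables. We show that a form is $3$-universal as soon as it represents six explicit ternary forms. Equivalently, the $3$-universal forms are exactly the forms obtained by adding one square to a $2$-universal form. We also show that four quaternary forms proposed by Kim, Lee and Oh decide $4$-universality, and we determine all $n$-universal forms in $n+3$ variables for $n=3,4,5$.
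\end{abstract}

\maketitle

\section{Introduction}

The 15-Theorem of Conway and Schneeberger \cite{b,c} says that a positive definite quadratic form with integer matrix represents every positive integer once it represents $1,2,3,5,6,7,10,14$ and $15$. In other words, if a form has any exception at all, then it has one among these nine numbers. The same question can be asked about the representation of forms in $n$ variables. Which $n$-ary forms have to be tested in order to be sure that there is no exception? Which forms with the least possible number of variables pass the test? In this paper we answer both questions for $n=3$ and $n=4$.

We use the language of quadratic spaces and lattices, for which our reference is \cite{om}. All $\z$-lattices are positive definite, with quadratic map $Q$ and bilinear form $B$, and $Q(v)=B(v,v)$ is called the norm of $v$. A root is a vector of norm $2$. A lattice $L$ is integral if $B(L,L)\subseteq \z$, and it is {\em maximal} if it is maximal among the integral lattices on $\q L$. Its dual, discriminant and completion at $p$ are $L^\#$, $dL$ and $L_p$. We write $N\to L$ if $L$ represents $N$. The symbols $\la a_1,\ldots,a_n\ra$, $I_n$, $A_n$, $D_n$, $E_8$ have their usual meaning \cite{cs}, and we put
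$$[a,b,c]=\begin{pmatrix} a&b\\ b&c\end{pmatrix},\qquad T=\begin{pmatrix}2&-1&0\\-1&2&-1\\0&-1&3\end{pmatrix}.$$
Over $\z_p$, the hyperbolic plane $[0,1,0]$ is denoted by $\hh$.

Let $\Phi_n$ be the set of classes of integral lattices of rank $n$. Following Chan and Oh \cite{co}, the classes in $\Phi_n$ which are not represented by an integral lattice $L$ form its {\em $n$-exceptional set} $\mathcal E_n(L)$, and $L$ is {\em $n$-universal} if this set is empty. A finite subset of $\Phi_n$ is a {\em $\Phi_n$-universality criterion set} if it meets every nonempty $n$-exceptional set, and it is {\em minimal} if none of its proper subsets does so.

Kim, Kim and Oh \cite{kko} proved that criterion sets exist for every $n$, but their proof does not exhibit one. Earlier they had shown \cite{kko0} that an integral lattice is $2$-universal if and only if it represents the six members of
$$\mathcal B=\{\la1,1\ra,\ \la 2,3\ra,\ \la3,3\ra,\ A_2,\ [2,1,3],\ [2,1,4]\}.$$
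Oh \cite{o} studied $n$-universal lattices of minimal rank and found a criterion set for $n=8$. To our knowledge $n=1,2,8$ are the only ranks for which a minimal criterion set is in the literature; see \cite{co,klo}. A set for $n=4$ was conjectured by Kim, Lee and Oh \cite[Section 2]{klo}. For lower bounds when $n$ is large, see \cite{pvyy}.

Our main results are the following.
\begin{itemize}
\item The six lattices $\la1\ra\perp P$, $P\in\mathcal B$, form a minimal $\Phi_3$-universality criterion set. Hence $L$ is $3$-universal if and only if $L\cong\la1\ra\perp L'$ with $L'$ $2$-universal (Theorem \ref{three}).

\item The lattices $I_4$, $A_4$, $A_2\perp A_2$ and $A_2\perp[2,1,3]$ proposed in \cite{klo} form a minimal $\Phi_4$-universality criterion set (Theorem \ref{four}).

\item For $n=3,4,5$ there are exactly $11$, $3$ and $2$ classes of $n$-universal lattices of rank $n+3$, respectively (Corollary \ref{minimal}).
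\end{itemize}
We do not determine a criterion set for $n=5$.

The reduction to finitely many lattices is an escalation in the style of \cite{b,kko0}, and is carried out in Section 6. All but two of these lattices are handled in Section 2 by classical means. The real difficulty is to prove that
$$G(2)=I_3\perp A_2\perp\la2\ra\qquad\text{and}\qquad G(3)=I_3\perp A_2\perp\la3\ra$$
are $3$-universal. Neither is alone in its genus, and the codimension is only three.

To represent a ternary lattice $N$ by one of them, it is enough to find a short vector in $N^\#$ whose norm satisfies a condition at each prime where a certain ternary space is anisotropic. There may be arbitrarily many such primes. In Section 3 we therefore change the Hasse invariants of this space at $2$ and $3$. The short vectors of the new space satisfy the conditions at all primes $p\ge5$ automatically. Moreover, Kneser's neighbor steps \cite{kn} at $2$ and $3$ become available there, and in Sections 4 and 5 we use them to satisfy the two remaining conditions. Passing to a space with two altered local invariants is a familiar device in the theory of quaternion algebras and Shimura curves (see for instance \cite{ku}), but nothing from that theory is needed here. No machine computation is used.

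\section{Sums of squares}

We begin with some standard facts. A positive definite rational space of dimension $n$ is represented by every such space of dimension $n+3$. A lattice $L$ is maximal if and only if the bilinear form on $L^\#/L$ is anisotropic. In that case $L^\#/L$ has squarefree exponent, $4\nmid dL$, and $L$ is primitive in every integral lattice containing it. All maximal lattices on one space have isometric discriminant forms \cite[Chapter 5]{s}, so those on $\q I_r$ are unimodular. The unimodular lattices of rank $r\le 9$ are $I_r$, $E_8$ and $E_8\perp I_1$ \cite{kn}. The orthogonal complement of a maximal lattice in a unimodular lattice is maximal and has the same discriminant. Finally, $I_{n+3}$ is $n$-universal for $n\le5$ by theorems of Lagrange, Mordell \cite{m} and Ko \cite{ko}.

For an integral lattice $X$ and a class $w\in X/pX$, put
$$X(w)=\{v\in X: B(v,w)\equiv0 \bmod p\}.$$
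We say that $w$ is orthogonal to a sublattice $N$ if $N\subseteq X(w)$. When $X=I_r$, the {\em weight} of $w$ is its number of nonzero coordinates. If $p=2$ and $w$ has weight $4$, then $X(w)\cong D_4\perp I_{r-4}$ lies in exactly three copies of $I_r$.

Arguments of the kind used in this section appear in \cite{kim-oh,o}. We include proofs for completeness, and claim no novelty for the individual lattices treated here.

\begin{lem}\label{nine}
If $M$ is an integral lattice of rank $6$ and $dM$ is even, then $M\to I_9$.
\end{lem}
\begin{proof}
We may assume that $M\subseteq X=E_8\perp I_1$. The classes in $X/2X$ orthogonal to $M$ form a space $C$ of dimension at least $3$. Let $C_0=C\cap E_8/2E_8$. If $C_0$ contains a nonzero class $w$ with $Q(w)\equiv0$ mod $4$, then $M\subseteq X(w)\cong D_8\perp I_1\subseteq I_9$. Otherwise $C_0$ is a plane on which $Q/2$ is anisotropic. Then $C$ has dimension $3$ and contains a class of odd norm, so it is nondegenerate. The image of $M$ in $X/2X$ is therefore nondegenerate of dimension $6$, and $dM$ is odd.
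\end{proof}

\begin{prop}\label{easy}
\begin{enumerate}
\item The following nine lattices are $3$-universal:
\begin{gather*}
I_6,\quad I_5\perp\la2\ra,\quad I_5\perp\la3\ra,\quad I_4\perp\la2,2\ra,\quad I_4\perp\la2,3\ra,\\
I_4\perp A_2,\quad I_4\perp[2,1,3],\quad I_3\perp A_3,\quad I_3\perp T.
\end{gather*}
\item The lattices $I_7$, $I_6\perp\la2\ra$, $I_5\perp A_2$ and $I_4\perp A_4$ are $4$-universal.
\item The lattices $I_8$ and $I_7\perp\la2\ra$ are $5$-universal.
\end{enumerate}
\end{prop}
\begin{proof}
Each of the lattices $P=\la2\ra$, $\la3\ra$, $A_2$, $[2,1,3]$, $A_2\perp\la2\ra$ has only one embedding into $I_r$ up to isometry. The orthogonal complements are
$$I_{r-2}\perp\la2\ra,\quad I_{r-3}\perp A_2,\quad I_{r-3}\perp\la3\ra,\quad I_{r-4}\perp[2,1,3],\quad I_{r-5}\perp\la2,3\ra.$$
Let $N$ be the lattice to be represented. Applying the theorem of Ko or Lemma \ref{nine} to $N\perp P$ settles all cases but four.

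Consider $I_3\perp T$. Embed $N\perp\la7\ra$ into $I_7$, and let $v$ generate $\la 7\ra$. If $v=(2,1,1,1,0,0,0)$, its complement is $I_3\perp T$. Otherwise we may take $v=(1,\ldots,1)$. The classes mod $2$ orthogonal to $N\perp\la7\ra$ then have even weight and form a space of dimension at least $3$, so one of them has weight $4$. In one of the three associated copies of $I_7$, the vector $v$ has the first shape.

Next consider $I_4\perp\la2,2\ra$ and $I_3\perp A_3$. We may assume that $N\subseteq I_6$ is maximal. Let $K$ be its complement and $C=K/2K\subseteq\mathbb F_2^6$. It suffices to find a class in $C$ of weight $2$, respectively $3$. As $K$ is maximal, the radical of $C$ contains no class of weight $4$. If $C$ had no class of weight $2$, then all its nonzero classes of even weight would have weight $4$. They would span a totally isotropic subspace of dimension at least $2$, which meets the radical. This settles $I_4\perp\la2,2\ra$.

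If $K$ is even, choose $k\in K$ whose class has weight $4$, and $k'\in K$ with $B(k,k')$ odd. The two other copies of $I_6$ associated with this class contain $k/2$ and $k/2+k'$ respectively, and one of these vectors has odd norm. So we may assume that $K$ is odd. Then $C$ has four classes of odd weight, and their sum is zero. If none has weight $3$, they are $e_i,e_j,\mathbf 1+e_i,\mathbf 1+e_j$, where $\mathbf 1=(1,\ldots,1)$. But then $\mathbf 1+e_i+e_j$ lies in the radical. This settles $I_3\perp A_3$.

Finally, let $N\subseteq I_7$ be quaternary. The projections of the seven unit vectors to $\q N$ lie in $N^\#$, and their norms add up to $4$. So either $N\subseteq I_4$, or $N^\#$ has a primitive vector $x$ with $Q(x)\le4/5$. In the latter case the integral form
$$Q(v)-B(x,v)^2-2tB(x,v)+4t^2=Q(v)-\tfrac54B(x,v)^2+\left(2t-\tfrac12B(x,v)\right)^2$$
on $N\oplus\z$ is positive semidefinite. Hence it has a representation $\sigma$ into $I_8$. The vector $\sigma(0,1)$ has norm $4$ and has odd inner product with some $\sigma(v,0)$, so we may take it to be $(1,1,1,1,0,0,0,0)$. Then $v\mapsto(\sigma(v,0),B(x,v))$ embeds $N$ into the complement of $(1,1,1,1,0,0,0,0,1)$ in $I_9$, which is $I_4\perp A_4$.
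\end{proof}

\section{Changing the local invariants at $2$ and $3$}

In this section and the next two, $N$ is a maximal ternary lattice, $d=dN$, and $V$ is either $\q G(2)\cong\q(I_5\perp\la6\ra)$ or $\q G(3)\cong\q I_6$. We write $V=\q N\perp U$.

There are two ternary spaces over $\q_p$ with a given discriminant $\delta$. The isotropic one represents every element of $\q_p$. The anisotropic one represents every element outside the square class of $-\delta$. By \cite[72:1]{om} there is a positive definite ternary space $U'$ with the same discriminant as $U$ such that $U'_p\not\cong U_p$ exactly for $p=2,3$. Put
$$V'=\q N\perp U'.$$
The Hilbert symbols $(2,3)_p$ and $(3,3)_p$ are $-1$ exactly for $p=2,3$. So $V'$ is spanned by $I_4\perp\la2,3\ra$ in the first case and by $I_4\perp\la3,3\ra$ in the second.

\begin{lem}\label{classes}
In each of the following pairs, every maximal lattice on the space of the first lattice is isometric to the first or the second:
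$$G(2),\ I_5\perp\la6\ra;\qquad I_4\perp\la2,3\ra,\ I_1\perp A_5;\qquad I_4\perp\la3,3\ra,\ I_2\perp A_2\perp A_2.$$
\end{lem}
\begin{proof}
Let $X$ be such a lattice, and let $P$ be $\la2,3\ra$, $A_2\perp\la2\ra$ or $\la3,3\ra$, respectively. Then $X\perp P$ lies in an odd unimodular lattice of rank $8$, $9$ or $8$, in which $X$ is the complement of $P$. In each case there are two embeddings of $P$ into such lattices, and their complements are the ones listed.
\end{proof}

For $y\in V'$ write $y=x_y+z_y$ with $x_y\in\q N$ and $z_y\in U'$. We say that $y$ is {\em good at $p$} if $z_y=0$ or $U_p$ represents $Q(z_y)$. We say that $y$ is {\em good} if $B(y,N)\subseteq\z$ and $y$ is good at $2$ and at $3$. Good vectors can be carried back to $V$.

\begin{lem}\label{transfer}
Let $y\in V'$ be good, and let $k$ be a positive integer with $k^2Q(y)\in\z$. Then some maximal lattice on $V$ contains $N$ and a vector $v=k(x_y+z)$, where $z\in U$ and $Q(z)=Q(z_y)$. In particular $Q(v)=k^2Q(y)$ and $B(v,N)\subseteq k\z$.
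\end{lem}
\begin{proof}
At every place other than $2$ and $3$, the space $U$ represents $Q(z_y)$ because $U'$ does. So $z$ exists by the Hasse--Minkowski theorem, and $N+\z v$ is integral.
\end{proof}

Let $X\supseteq N$ be a maximal lattice on $V'$, let $p\in\{2,3\}$, and suppose that
\begin{equation}\label{split}
X_p=N_p\perp K,\qquad K=(\z_pw+\z_pw')\perp\z_pw''\cong\hh\perp\la Q(w'')\ra,
\end{equation}
where $X_2$ is unimodular if $p=2$, and $Q(w'')\in3\z_3^\times$ if $p=3$. We call $w$ and $w'$ the two {\em $p$-words} of $X$.

For $p=2$ the words are taken modulo $2X_2$. They are the only nonzero classes in $X/2X$ which are orthogonal to $N$ and have norm $0$ mod $4$. For $p=3$ they are taken up to sign and modulo $3K^\#$. Up to sign, they give the only nonzero isotropic classes in $X_3/3X_3^\#$ which are orthogonal to $N$.

If $z_y\in K$, we say that a $p$-word $w$ {\em meets} $y$ when $B(y,w)\in\z_p^\times$. If both words meet $y$, then
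\begin{equation}\label{both}
Q(z_y)=2\xi\eta+\zeta^2Q(w'')\qquad\text{with }\xi,\eta\in\z_p^\times,\ \zeta\in\z_p.
\end{equation}
A {\em $p$-neighbor} of $X$ is another maximal lattice which contains $X(w)$ for a $p$-word $w$. It contains $N$, and it agrees with $X$ at all other primes. If $N_p$ is unimodular, it again satisfies \eqref{split}.

\begin{lem}\label{forever}
Suppose that $N_p$ is unimodular. Let $\mathcal F$ be a nonempty set of lattices as in \eqref{split} which is closed under passing to $p$-neighbors. If $y$ lies in every member of $\mathcal F$ and meets none of their $p$-words, then $y\in N$.
\end{lem}
\begin{proof}
Let $X\in\mathcal F$. As $N$ is primitive in $X$, it suffices to show that $z_y=0$. Suppose not. We can choose the splitting \eqref{split} so that $B(z_y,w)\ne0$. Indeed, if $z_y$ is orthogonal to both $w$ and $w'$, we replace $w$ by $w+2w''-2Q(w'')w'$. Let $X^{(i)}$ be the lattice obtained from $X$ by replacing $w,w'$ with $p^{-i}w,p^iw'$. Then $X^{(i+1)}$ is a $p$-neighbor of $X^{(i)}$, so all $X^{(i)}$ belong to $\mathcal F$. But $p^{-i}w$ meets $y$ for some $i\ge0$.
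\end{proof}

\section{The lattice $I_3\perp A_2\perp\la2\ra$}

\begin{thm}\label{g2}
The lattice $G(2)$ is $3$-universal.
\end{thm}

Throughout this section we suppose that $N\not\to G(2)$. By Lemma \ref{classes}, every maximal lattice $X$ on $V$ containing $N$ has the form $I_5\perp\la6\ra$. Since $\la2,6\ra\to A_2$ and $\la3,6\ra\to\la1,2\ra$, the lattice $G(2)$ represents $I_3\perp\la2,2,6\ra$ and $I_2\perp A_2\perp\la3,6\ra$. Therefore, in every such $X$,
\begin{equation}\label{nowords}
\begin{split}
&\text{no class of weight $2$ in $I_5/2I_5$ and no class of weight $3$}\\
&\text{in $I_5/3I_5$ is orthogonal to $N$.}
\end{split}
\end{equation}

\begin{lem}\label{local2}
The integer $d$ is prime to $6$, the space $U_2$ is anisotropic, and $U_3\cong\la1,1,6\ra$.
\end{lem}
\begin{proof}
Suppose that $U_2$ contains an even unimodular binary $\z_2$-lattice $P$, and choose $X$ with $X_2\supseteq N_2\perp P$. The image of $P$ in $I_5/2I_5$ is a plane of classes of even weight orthogonal to $N$. Every such plane in $\mathbb F_2^5$ contains a class of weight $2$, contrary to \eqref{nowords}. Hence $U_2$ is anisotropic and is not of the form $\q_2(A_2\perp\la\epsilon\ra)$ with $\epsilon$ a unit. So its discriminant $6d$ has odd order at $2$, and $d$ is odd.

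By \eqref{nowords}, the classes in $I_5/3I_5$ orthogonal to $N$ form an anisotropic space, which must be a plane. So $N_3$ is unimodular and its complement in $X_3$ is $\la1,1,6\ra$.
\end{proof}

Thus $U'_2$ and $U'_3$ are isotropic, and every maximal lattice on $V'$ containing $N$ satisfies \eqref{split} for $p=3$. Fix a characteristic vector $c$ of the unimodular lattice $N_2$. By diagonalizing $N_2$ we see that
\begin{equation}\label{oddity}
Q(c)\equiv d+2 \pmod 4.
\end{equation}
If $y\in V'$ and $B(y,N)\subseteq\z$, then $Q(x_y)\equiv B(y,c)$ mod $2\z_2$.

\begin{lem}\label{witness2}
There is no good vector of norm $1/2$. If $y\in V'$ has norm $2/3$ and $B(y,N)\subseteq\z$, then $B(y,c)$ is even.
\end{lem}
\begin{proof}
For a good vector of norm $1/2$, Lemma \ref{transfer} with $k=2$ gives a root which contradicts \eqref{nowords}.

Suppose that $Q(y)=2/3$ and $B(y,c)$ is odd. Then $Q(z_y)$ lies in $\z_2^\times$ and in $2/3+\z_3$, so $y$ is good by Lemma \ref{local2}. Lemma \ref{transfer} with $k=3$ gives a vector $v\in I_5\perp\la6\ra$ of norm $6$. If $v\in I_5$, its class mod $3$ contradicts \eqref{nowords}. Otherwise $v$ generates $\la6\ra$, so $x_y\in2N^\#$. This is impossible because $Q(x_y)$ is odd.
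\end{proof}

\begin{proof}[Proof of Theorem \ref{g2}]
Call a lattice $X\supseteq N$ on $V'$ a {\em frame} if it has an orthogonal basis $e_1,\ldots,e_4,g,f$ with norms $1,1,1,1,2,3$. Put $J=\{i: B(e_i,c)\text{ is odd}\}$. Since $Q(c)$ is odd, $B(f,c)\equiv|J|+1$ mod $2$.

We first find a frame with $J\neq\emptyset$. Choose a maximal lattice $X\supseteq N$ on $V'$ with $X_2\supseteq N_2\perp\hh$. If $X$ is a frame, the complement of $N_2$ in $X_2$ is even, and so $|J|=4$. Otherwise $X=\z e\perp A_5$, and $B(e,c)$ is odd. A basis vector of $\hh$ is congruent modulo $2X_2^\#$ to a root $\alpha$ of $A_5$, so $B(\alpha,N)\subseteq2\z$. Hence $N\subseteq\z e\perp\z\alpha\perp M$, where $M$ is the complement of $\alpha$ in $A_5$. This complement is the even sublattice of $I_3\perp\la3\ra$, so we obtain a frame containing $e$.

Suppose that $|J|=4$. Then $c$ is characteristic for $X_2$, so the complement of $N_2$ is even. Its discriminant is twice a unit, so it contains an even unimodular plane. As in Lemma \ref{local2}, some $e_i+e_k$ or $e_i+f$ is orthogonal to $N$ mod $2$.

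If this class is $e_1+e_2$, then $N$ lies in the lattice with orthogonal basis $e_1+e_2$, $e_1-e_2$, $g$, $e_3$, $e_4$, $f$. Two of the three roots in this basis, say $r$ and $r'$, have coefficients of the same parity in $c$. Adjoining $(r\pm r')/2$ gives a frame with $|J|=2$. If the class is $e_1+f$, then replacing $e_1,f$ by $(-e_1\pm f)/2$, $(-f\mp3e_1)/2$ gives two more frames. The three choices of $e_1$ add up to zero, so $|J|=3$ in one of the frames. We may therefore assume that $1\le|J|\le3$.

Up to the signs and the order of the basis vectors, a $3$-word of a frame is congruent modulo $3X_3^\#$ to one of the vectors $u$ in the following table. The vectors $y$ on the right have norm $2/3$ and satisfy $B(y,N)\subseteq\z$, so $B(y,c)$ is even for each of them.
$$\begin{array}{cll}
 & u & y\\ \hline
\text{(i)} & e_1+e_2+e_3 & e_i-u/3\ \ (i=1,2,3),\quad (u+f)/3\\
\text{(ii)} & e_1+g & (u+f)/3\\
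\text{(iii)} & e_1+e_2+e_3+e_4+g\qquad & u/3
\end{array}$$
In particular, the three indices in a word of type (i) are all in $J$ or all outside $J$.

Let $|J|=2$. Then type (i) is impossible, so both $3$-words meet $y=g/2$. By \eqref{both}, $y$ is good at $3$. Put $\gamma=B(y,c)$. Then $Q(c)\equiv5+2\gamma$ mod $4$, and \eqref{oddity} gives
$$2Q(z_y)=1-2Q(x_y)\equiv1-2\gamma\equiv-d\pmod4.$$
So $Q(z_y)$ is not in the $2$-adic square class of $-6d$, and $y$ is good. This contradicts Lemma \ref{witness2}.

Let $|J|$ be odd, so that $B(f,c)$ is even. By the table, type (iii) is impossible, and no $3$-word meets any $e_i$ with $i\in J$. Hence a $3$-neighbor $X'$ contains these $e_i$. It also contains either three orthogonal unit vectors, or the root $g$, for which $B(g,X')\subseteq2\z$. So $X'\not\cong I_1\perp A_5$, and $X'$ is a frame. Since $c-\sum_{i\in J}e_i\in2X_2^\#$ and $X'_2=X_2$, the unit vectors of $X'$ having odd inner product with $c$ are the same as those of $X$. Thus the argument can be repeated indefinitely, and Lemma \ref{forever} shows that $e_i\in N$ for $i\in J$.

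So $N\cong\la1\ra\perp P$ for a binary lattice $P$. But $I_2\perp A_2\perp\la2\ra$ is $2$-universal \cite{kko0}, and hence $N\to G(2)$.
\end{proof}

\section{The lattice $I_3\perp A_2\perp\la3\ra$}

This section is occupied by the proof of the following theorem.

\begin{thm}\label{g3}
The lattice $G(3)$ is $3$-universal.
\end{thm}

The proof is divided into three cases according to $d$ mod $9$. We first develop what they have in common. Suppose that $N\not\to G(3)$. Every maximal lattice $X$ on $V$ containing $N$ is a copy of $I_6$. If $s\in X/3X$ has weight $3$, then $X(s)\cong G(3)$. Therefore, in every such $X$,
\begin{equation}\label{six}
\text{each nonzero isotropic class in $X/3X$ orthogonal to $N$ has weight $6$.}
\end{equation}

\begin{lem}\label{local3}
The integer $d$ is odd and $U_2$ is anisotropic. If $3\nmid d$, then $U_3$ is isotropic. If $3\mid d$, then $9\nmid d$ and $U_3\cong\la1,1,d\ra$.
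\end{lem}
\begin{proof}
Let $M$ be the complement of $N$ in $I_6$. The ternary space $M/3M$ has a nonzero isotropic class, which we may take to be $s=(1,\ldots,1)$. Suppose that $M/2M$ contains a class of weight $4$. Then $s$ has the shape $(2,0,0,0,1,1)$ in another copy of $I_6$ containing $N$, contrary to \eqref{six}. So no nonzero class in $M/2M$ has norm $0$ mod $4$. Hence $U_2$ is anisotropic, and $d$ is odd as in the proof of Lemma \ref{nine}.

Every plane in $\mathbb F_3^6$ has a nonzero vector of weight less than $6$. So $M/3M$ has no totally isotropic plane. Thus it is nondegenerate, or it is the sum of a radical line and an anisotropic plane. As $M$ is maximal, the remaining assertions follow.
\end{proof}

If $3\mid d$, we fix a generator $n\in N_3^\#$ of $N_3^\#/N_3$. The discriminant forms of $N$ and $M$ are opposite, so $Q(n)\equiv-1/d$ mod $\z_3$.

\begin{lem}\label{witness3}
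There is no good vector $y$ of any of the following kinds:
\begin{enumerate}
\item $Q(y)=1/3$;
\item $Q(y)=2/3$ and $Q(z_y)\not\equiv-d$ mod $4\z_2$;
\item $Q(y)=1$, $3\mid d$ and $x_y\in N_3$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma \ref{transfer} with $k=3,3,1$, respectively. In (1), the vector $v\in I_6$ has norm $3$ and contradicts \eqref{six}. In (2), $v$ has norm $6$, so all its coordinates are $\pm1$ by \eqref{six}. Then $v$ is characteristic for $I_6$, so $3z$ is characteristic for the complement of $N_2$. As in \eqref{oddity}, $Q(z)\equiv d+2\equiv-d$ mod $4$. In (3), $v$ is a unit vector which is orthogonal mod $3$ to $3n$. But the class of $3n$ has weight $6$ by \eqref{six}.
\end{proof}

Call a maximal lattice $X\supseteq N$ on $V'$ {\em admissible} if $3\nmid d$ or $B(X,n)\subseteq\z_3$. Such lattices exist: when $3\mid d$ we may prescribe $X_3=N_3\perp\hh\perp\la-d\ra$. An admissible lattice satisfies \eqref{split} for $p=2$, with $Q(w'')=-d$. When $3\mid d$ it also satisfies \eqref{split} for $p=3$. By \eqref{both},
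\begin{equation}\label{good2}
\begin{split}
&\text{if both $2$-words meet $y\in X_2$, then $y$ is good at $2$}\\
&\text{and $Q(z_y)\not\equiv-d$ mod $4$.}
\end{split}
\end{equation}

For a $2$-word $w$, exactly three maximal lattices contain $X(w)$. They are admissible, and we call them the three lattices {\em at $w$}. In each of them one $2$-word cuts out $X(w)$, and we call the other one a {\em partner} of $w$.

\begin{lem}\label{parity}
Let $y\in V'$ lie in $X(w)_2$, and let $\kappa$ be the number of the three partners of $w$ which meet $y$. Then $\kappa\equiv Q(z_y)$ mod $2$. If $\kappa=3$, then $y$ is good at $2$.
\end{lem}
\begin{proof}
The three lattices arise by adjoining $w'$, $w/2$ or $w/2+w'$ to $X(w)_2$. The partners are $w'$, $w/2$ and $w/2+dw'+w''$. Write $z_y=\xi w+2\eta w'+\zeta w''$. Its inner products with the partners are $\xi$, $\eta$ and $\xi+\eta+\zeta$ mod $2$, while $Q(z_y)=4\xi\eta-d\zeta^2$. This proves the congruence. If $\kappa=3$, then $Q(z_y)\equiv4-d$ mod $8$.
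\end{proof}

By Lemma \ref{classes} there are two kinds of admissible lattices. Those of the first kind, which we now call {\em frames}, have an orthogonal basis $e_1,\ldots,e_4,f,f'$ with norms $1,1,1,1,3,3$. The others have the form
\begin{equation}\label{other}
\z g\perp\z g'\perp A\perp A',\qquad Q(g)=Q(g')=1,\quad A\cong A'\cong A_2.
\end{equation}
Each $2$-word of \eqref{other} is $g+g'+\alpha$, $g+g'+\beta$ or $\alpha+\beta$, with roots $\alpha\in A$ and $\beta\in A'$.

\begin{lem}
There exists a frame.
\end{lem}
\begin{proof}
Suppose not. Then $\alpha+\beta$ is never a $2$-word, since the neighbor containing $(\alpha+\beta)/2$ would have three orthogonal unit vectors. The two $2$-words have odd inner product, so we may assume that both have the form $g+g'+\alpha$. A $2$-neighbor again has $A'$ as an orthogonal summand. One of its $2$-words has no component in $A'$, and hence neither has the other. By Lemma \ref{forever}, $A'\subseteq N$. A minimal vector of the dual of $A'$ now contradicts Lemma \ref{witness3}(2).
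\end{proof}

The possible $2$-words of a frame are
$$a=e_1+e_2+e_3+e_4,\quad b_i=e_i+f,\quad b_i'=e_i+f',\quad c_{ik}=e_i+e_k+f+f'.$$
We say that a word {\em occurs} if it is a $2$-word of some frame. Partners have odd inner product, so the possible pairs of $2$-words of a frame are
\begin{equation}\label{pairs}
\{a,b_i\},\quad\{b_i,b_i'\},\quad\{b_i,b_k\},\quad\{b_i,c_{kl}\},\quad\{c_{ik},c_{il}\},
\end{equation}
with $i,k,l$ distinct, and the pairs obtained by exchanging $f$ and $f'$.

The three lattices at $a$ are frames. They come from the three copies of $I_4$ containing $D_4$. The three lattices at $b_i$ are frames as well. The two new ones arise by replacing
\begin{equation}\label{rotate}
e_i,\ f\qquad\text{with}\qquad(-e_i\pm f)/2,\ (-f\mp3e_i)/2,
\end{equation}
and in them the common sublattice is again cut out by the word $b_i$. The same holds for $b_i'$.

\subsection{The case $3\nmid d$}

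Here every vector is good at $3$. By \eqref{good2} and Lemma \ref{witness3}, none of $f/3$, $f'/3$, $(f+f')/3$ meets both $2$-words of a frame. So one of the two words is always $a$.

Each of the three partners of $a$ meets exactly one of $f$ and $f'$. We may assume that an odd number of them meet $f$. By Lemmas \ref{parity} and \ref{witness3}(1), this number is $1$ and $Q(z_f)$ is odd. So some partner of $a$ is a word $b_i'$. All three partners of this $b_i'$ are of type $a$, and none of them meets $f$. Hence $Q(z_f)$ is even, a contradiction.

\subsection{Frames when $3\mid d$}

Let $X$ be a frame. Put $y_0=f/3$ if $d\equiv6$ mod $9$, and $y_0=(f+f')/3$ if $d\equiv3$ mod $9$. Since $Q(n)\equiv-1/d$, we can and do choose $f$ and $f'$ so that $n\equiv y_0$ mod $X_3$. This normalization is preserved by \eqref{rotate}.

A $3$-word $u$ is congruent modulo $3X_3^\#$ to a signed sum of three of the $e_i$. Let $m$ be the missing index, and let $j\in\{0,\pm1\}$ be the residue of $B(u,y_0)$ mod $3$. Let $m',j'$ be the corresponding data for the other $3$-word. Every statement below about $m,j$ applies equally to $m',j'$. These data change as follows.

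\begin{itemize}
\item[(F1)] In the three frames at $a$, the values $j$ and $j'$ are constant, and $m=m'$ holds in exactly one frame.

\item[(F2)] In the three frames at $b_i$, the index $m$ is constant. The value $j$ is constant if $i=m$, and it vanishes in exactly one frame if $i\ne m$. The same holds at $b_i'$, except that for $d\equiv6$ mod $9$ the value $j$ is always constant there.
\end{itemize}

For (F1), the two $3$-words may be taken to be $(1,1,1,0)$ and either $(1,1,-1,0)$ or $(1,1,0,1)$. In both cases exactly one pair of opposite unit vectors in $D_4^\#$ is orthogonal mod $3$ to both. Statement (F2) is read off from \eqref{rotate}.

The space $U_3$ represents all units. So by \eqref{both}, a vector which meets both $3$-words is good at $3$. Together with \eqref{good2} and Lemma \ref{witness3}, this gives the first rule.

\begin{itemize}
\item[(R1)] Let $X$ be admissible. No unit vector of $X$, and no vector of norm $1/3$ or $2/3$ in $X^\#\cap(X_3+\z_3n)$, meets all four words. In particular, if both $2$-words of a frame involve $e_i$, then $i\in\{m,m'\}$, and if both meet $y_0$, then $jj'=0$.
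\end{itemize}

Let $t=2/3$ if $d\equiv6$ mod $9$, and $t=1/3$ if $d\equiv3$ mod $9$. Then $U_3$ represents every element of $t+\z_3=1/d+\z_3$. This gives the second rule.

\begin{itemize}
\item[(R2)] Let $u$ be a $3$-word of an admissible lattice $X$. If $y\in X(u)^\#$ has norm $t$ and $B(y,n)\in\z_3$, then $y$ is good at $3$. Hence $y$ is not good at $2$ if $t=1/3$, and in either case $y$ does not meet both $2$-words.
\end{itemize}

When working with one $3$-word $u$ of a frame, we number the $e_i$ and choose their signs so that $u\equiv h:=e_1+e_2+e_3$ and $m=4$. Then
$$Y:=X(u)=\z e_4\perp A\perp\z h\perp\z f\perp\z f',$$
where $A\cong A_2$ and $A^\#$ is spanned by the vectors $\omega_i=e_i-h/3$, $i\le3$. Since $B(n,u)=0$, we have
$$n\equiv n_0:=y_0-je_1\pmod{Y_3}.$$

Let $r$ be one of $h\pm f$, $h\pm f'$, and suppose that $B(r,n_0)=0$. The reflection $\tau$ in $r$ preserves $Y$ and fixes $n_0$. So $\tau X$ is a frame, and one of its $3$-words cuts out $Y$ and has the same $m$ and $j$. We call $\tau X$ the {\em flip} of $X$ in $r$. As $(\tau X)_2=Y_2=X_2$, the $2$-words do not change as vectors. In the new basis, however, the name of a word $w$ becomes $w+B(w,r)r$. Thus:

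\begin{itemize}
\item[(F3)] A flip in $h\pm f$ exchanges $a$ with $b_m$, exchanges $b_i'$ with $c_{kl}$ for $\{i,k,l,m\}=\{1,2,3,4\}$, and fixes all other words. For a flip in $h\pm f'$, interchange the roles of $b$ and $b'$.
\end{itemize}

\subsection{The case $d\equiv6$ mod $9$}

If $j=0$, we can flip in $h+f'$, and (R2) applies to the $\omega_i$ and to $(h+f')/3$. If $j\ne0$, we can flip in $h+jf$, and (R2) applies to $(h+jf)/3$. Any two words other than $a,b_m,b_m'$ meet a common $\omega_i$. Hence the pair of $2$-words of a frame has the following properties, in which $i$ runs over the indices different from $m$.
\begin{align}
&\text{If $j=0$, it contains one of $a,b_m,b_m'$ and one of $b_m,b_i',c_{im}$.}\label{j0}\\
&\text{If $j\ne0$, it contains one of $b_m',b_i,c_{im}$.}\label{j1}
\end{align}

{\em Step 1: $a$ does not occur.} Suppose that it does. Its partner is $b_i$ or $b_i'$, with $i\in\{m,m'\}$ by (R1). By \eqref{j0} and \eqref{j1}, for the partner $b_i$ we have $j=0$ exactly when $i=m$. For the partner $b_i'$ we have $j=0$ exactly when $i\ne m$. The same holds for $j'$ and $m'$. So if $m=m'$, both or neither of $j,j'$ vanish, and if $m\ne m'$, exactly one of them vanishes. This contradicts (F1).

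By flipping we conclude that
\begin{equation}\label{bm}
\text{$b_m$ can occur only if $j=0$, and $b_m'$ only if $j\ne0$.}
\end{equation}

{\em Step 2: if $b_i$ occurs, then $(m,j)=(i,0)$ or $(m',j')=(i,0)$.} The partner of $b_i$ is not $a$, and by (R1) and \eqref{bm} it is not $b_i'$. So both words meet $y_0$, and $jj'=0$. This holds in all three frames at $b_i$. By (F2) it follows that $i\in\{m,m'\}$, and \eqref{bm} gives the claim.

{\em Step 3: no $b_i$ occurs.} Otherwise we may assume that $i=m$ and $j=0$. Each of the three partners of $b_m$ is of type $b_k$ or of type $c_{kl}$, with $k,l\neq m$. The flip in $h+f'$ commutes with the substitution \eqref{rotate} at $b_m$. It fixes $b_m$ and exchanges these two types in all three frames at once. So we may assume that two of the partners are of type $b_k$. By Step 2, applied to $b_k$, we have $m'\ne m$ and $j'=0$ in both of these frames. This contradicts (F2).

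{\em Step 4.} By \eqref{j0}, \eqref{bm} and Steps 1 and 3, we have $jj'\ne0$ in every frame. Hence $f/3$ is always good at $3$, and by (R1) two words of type $c$ are never partners. The word $c_{im}$ does not occur, since its partner would be some $b_k'$ with $k\ne m$, and a flip would produce two words of type $c$. So by \eqref{j1} every frame has the word $b_m'$.

Each partner of $b_m'$ is of type $b_k'$ or $c_{kl}$, with $k,l\ne m$. As in Step 3, the flip in $h+jf$ exchanges these types in all three frames at $b'_m$. So we may assume that an odd number of the partners are of type $c$. These are the partners which meet $f$. By Lemmas \ref{parity} and \ref{witness3}(1), there is exactly one of them, and $Q(z_f)$ is odd. So some partner is a word $b_k'$ with $k\ne m$. All three partners of this $b_k'$ are of type $b_m'$, and none of them meets $f$. Hence $Q(z_f)$ is even, a contradiction.

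\subsection{The case $d\equiv3$ mod $9$}

In this case we need one fact about the lattices \eqref{other}.

\begin{lem}\label{aux}
Let $X$ be an admissible lattice of the form \eqref{other} with $n\in A^\#+X_3$. If one of its $3$-words meets no vector of $A^\#$, then neither $2$-word has a nonzero component in $A/2A$.
\end{lem}
\begin{proof}
Let $u$ be this $3$-word. Its component in $A_3$ lies in $3A_3^\#$, where the subscript denotes completion. Since $u$ is isotropic, we may assume that $u\equiv g+\beta_k$ mod $3X_3^\#$ for $k=1,2,3$, where $\beta_1,\beta_2,\beta_3$ are roots of $A'$ with sum zero. The hypothesis gives $n\in A^\#+X(u)_3$. So (R2) applies to the three vectors $y_k=(g+\beta_k)/3$.

A word $g+g'+\alpha$ meets all the $y_k$. A word $\alpha+\beta_k$ meets the two $y_l$ with $l\ne k$. A word $g+g'+\beta_k$ meets only $y_k$. It follows that two words with odd inner product meet a common $y_k$, unless both are of the last type.
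\end{proof}

We return to frames. If $j=0$, then (R2) applies to $h/3$. If $j\ne0$, we can flip in $h+jf$ and in $h+jf'$. The words meeting $y_0$ are those of types $b$ and $b'$. Everything below is symmetric in $f$ and $f'$.

{\em Step 1: if $j=0$, then one of the $2$-words is $b_m$ or $b_m'$.} One of the words does not meet $h$. If it is neither $b_4$ nor $b_4'$, we may assume that it is $c_{12}$. One of the lattices at $c_{12}$ is $\z e_3\perp\z e_4\perp\tilde A\perp\tilde A'$, where
\begin{align*}
\tilde A&=\z(e_1-e_2)+\z\,\tfrac12(e_1-e_2+f+f'),\\
\tilde A'&=\z(e_1+e_2)+\z\,\tfrac12(e_1+e_2+f-f').
\end{align*}
Over $\z_3$ the dual of $\tilde A$ is spanned by $e_1-e_2$ and $y_0$, and $u$ meets neither. But $(e_1-e_2)+(e_1+e_2)$ is a $2$-word of this lattice, contrary to Lemma \ref{aux}.

{\em Step 2: two words of type $c$ are never partners, and $b_i,b_i'$ are not partners if $i\ne m$.} By (R1), it suffices to exclude the pairs $\{c_{14},c_{24}\}$ and $\{b_1,b_1'\}$ with $m=4$. For either pair $j\ne0$ by Step 1. Put $v=(f+f'-jh)/3$. Then $Q(v)=1$, $n_0=v-j\omega_1$, and
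$$\tilde X=Y+\z v=\z e_4\perp\z v\perp A\perp A',\qquad A'=\z(f-v)+\z(f'-v).$$
This lattice is admissible, it has the same $2$-words as $X$, and $n\in A^\#+\tilde X_3$. One of its $3$-words is congruent to $f$ modulo $3\tilde X_3^\#$ and cuts out $Y$. That word meets $v$ and all $\omega_i$, because these vectors do not lie in $Y_3+\z_3n$. Let $\tilde u$ be the other $3$-word.

The words $b_1$ and $b_1'$ both meet $\omega_2$ and $\omega_3$. So for this pair (R1) shows that $\tilde u$ meets no vector of $A^\#$.

The words $c_{14}$ and $c_{24}$ both meet $v$ and $\omega_3$, so for this pair $\tilde u$ meets neither. Then $\tilde u\equiv\pm e_4+\beta$ for a root $\beta$ of $A$ or $A'$. As $\tilde u$ is not orthogonal to $f$ mod $3$, we have $\beta\in A'$. So again $\tilde u$ meets no vector of $A^\#=A+\z\omega_3$.

In both cases the $2$-words meet $\omega_3$, contrary to Lemma \ref{aux}.

{\em Step 3: if $i\ne m$, then the partner of $b_i$ is $a$ or some $b_k$.} By \eqref{pairs} and Step 2, the only other possibility is a word of type $c$. Then $j\ne0$ by Step 1. If this word involves $e_m$, the flip in $h+jf'$ produces two words of type $c$. If it does not, the flip in $h+jf$ produces the pair $\{b_i,b_i'\}$. Both contradict Step 2.

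{\em Step 4: $b_i$ does not occur with $i\ne m$.} Suppose that it does. If also $i\ne m'$, then by (R1) and Step 3 all three partners are of type $b_k$. So $jj'=0$ in all three frames at $b_i$, contrary to (F2). Hence $i=m'\ne m$.

By (F2) we can pass to the frame at $b_i$ in which $j=0$. There the partner is $b_m$, by Steps 1 and 3. Now apply Step 3 to $b_m$ and the other $3$-word. It shows that each of the three partners of $b_m$ is $a$ or some $b_k$ with $k\ne m$. All of them meet $h/3$, while $b_m$ does not. So $h/3$ is good at $2$ by Lemma \ref{parity}, contrary to (R2).

{\em Step 5.} Thus $b_i$ or $b_i'$ can occur only if $i=m=m'$. Then $a$ does not occur, because by (F1) it would have no partner in two of its frames. A word of type $c$ would have the partner $b_m$ or $b_m'$, and so would not involve $e_m$. The proof of Step 1 excludes such a word when $j=0$. When $j\ne0$, a flip turns it into $b_k$ with $k\ne m$, contrary to Step 4.

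Hence the $2$-words of every frame are $b_m$ and $b_m'$. By \eqref{rotate}, all its $2$-neighbors are frames with the same vectors $e_i$, $i\ne m$, and no $2$-word meets these vectors. By Lemma \ref{forever} they lie in $N$. This contradicts Lemma \ref{witness3}(3), and the proof of Theorem \ref{g3} is complete.

\section{Criterion sets in ranks three and four}

Every integral lattice can be written as $I_k\perp M$, where $M$ has no vector of norm $1$. Each root lies in $I_k$ or in $M$, and therefore so does each indecomposable lattice generated by roots.

\begin{thm}\label{three}
For an integral lattice $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is $3$-universal.
\item $L\cong\la1\ra\perp L'$ for a $2$-universal lattice $L'$.
\item $L$ represents $\la1\ra\perp P$ for each of the six lattices $P\in\mathcal B$.
\item $L$ represents $G(2)$, $G(3)$, or one of the nine lattices in Proposition \textup{\ref{easy}(1)}.
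\end{enumerate}
None of the six lattices in \textup{(3)} can be omitted.
\end{thm}
\begin{proof}
The unit vectors of $L$ are permuted transitively by $O(L)$. So $\la1\ra\perp L'$ represents $\la1\ra\perp P$ if and only if $L'$ represents $P$. This gives (1) $\Rightarrow$ (2) $\Rightarrow$ (3). The implication (4) $\Rightarrow$ (1) follows from Proposition \ref{easy} and Theorems \ref{g2} and \ref{g3}.

Assume (3), and write $L=\la1\ra\perp I_k\perp M$ with $M$ as above. Then $I_k\perp M$ represents all members of $\mathcal B$, and $k\ge2$. If $k\ge5$, then $I_6\to L$.

Let $k=4$. In $I_4$, a vector of norm $4$ has even inner product with every root. Since $[2,1,4]\to I_4\perp M$, the lattice $M$ represents $2$ or $3$.

Let $k=3$. In $I_3$, a vector of norm $3$ has even inner product with every root. Since $[2,1,3]\to I_3\perp M$, the lattice $M$ has a root $\alpha$. As $\la3,3\ra\not\to I_3\perp\la2\ra$, it also has a vector of norm $2$ or $3$ other than $\pm\alpha$. Together with $\alpha$ this vector spans $\la2,2\ra$, $\la2,3\ra$, $A_2$ or $[2,1,3]$.

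Let $k=2$. Then $M$ contains a copy of $A_2$. As $\la2,3\ra\not\to I_2\perp A_2$, it also has a vector $v$ of norm $2$ or $3$ outside this copy. Translating $v$ by $A_2$ without increasing its norm, we may assume that its projection to $\q A_2$ has norm $0$ or $2/3$. Then $A_2+\z v$ is $A_2\perp\la2\ra$, $A_2\perp\la3\ra$, $A_3$ or $T$. This proves (4).

Finally, the orthogonal sum of the five members of $\mathcal B$ other than $\la1,1\ra$ has no unit vector. The lattices
$$I_2\perp A_2,\qquad\la1,1,1,2\ra,\qquad\la1,1,2,3\ra,\qquad\la1,1,1,3\ra,\qquad I_4$$
represent all members of $\mathcal B$ except $\la2,3\ra$, $\la3,3\ra$, $A_2$, $[2,1,3]$ and $[2,1,4]$, respectively. Adding $\la1\ra$ to these six lattices proves the last assertion.
\end{proof}

\begin{cor}
If $\mathcal E_3(L)$ is finite, then $\mathcal E_3(\la1\ra\perp L)$ is empty.
\end{cor}
\begin{proof}
A lattice with a finite $3$-exceptional set is $2$-universal \cite[Lemma 2.4]{co}.
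\end{proof}

\begin{thm}\label{four}
An integral lattice is $4$-universal if and only if it represents
$$I_4,\qquad A_4,\qquad A_2\perp A_2\qquad\text{and}\qquad A_2\perp[2,1,3].$$
None of these four lattices can be omitted.
\end{thm}
\begin{proof}
Suppose that $L=I_k\perp M$ represents the four lattices, so that $k\ge4$. If $k=4$, then $A_4\to M$ because $A_4\not\to I_4$. If $k=5$, then $A_2\to M$ because $A_2\perp A_2\not\to I_5$. Let $k=6$, and suppose that $M$ has no root. The complement of any $A_2$ in $L$ is then $I_3\perp\la3\ra\perp M$, which does not represent $[2,1,3]$ by the preceding proof. So $M$ has a root. Thus for every $k\geq 4$, the lattice $L$ represents one of the lattices in Proposition \ref{easy}(2).

The orthogonal sum of the last three lattices does not represent $I_4$. The lattices $I_4\perp A_2$, $I_5\perp\la2\ra$ and $I_6$ represent all four except the second, the third and the fourth, respectively.
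\end{proof}

\begin{cor}\label{minimal}
Up to isometry, the $n$-universal lattices of rank $n+3$ are the following:
\begin{itemize}
\item for $n=3$, the eleven lattices in Theorem \textup{\ref{three}(4)};
\item for $n=4$, the lattices $I_7$, $I_6\perp\la2\ra$ and $I_5\perp A_2$;
\item for $n=5$, the lattices $I_8$ and $I_7\perp\la2\ra$.
\end{itemize}
\end{cor}
\begin{proof}
We have shown that all these lattices are universal. For $n=3,4$ and $L$ of rank $n+3$, the sublattice of $M$ found in the last two proofs has finite index in $M$. Its discriminant is squarefree or equal to $4$ or $9$. Since $M$ has no unit vector, this sublattice is $M$ itself.

A $5$-universal lattice of rank $8$ is the sum of $\la1\ra$ and a $4$-universal lattice. So it remains to show that $I_6\perp A_2$ is not $5$-universal. Let $p_1,p_2$ be a basis of $[2,1,3]$ with $Q(p_1)=Q(p_2)=3$ and $Q(p_1+p_2)=2$. Let $R\subseteq I_3\perp[2,1,3]$ be the quaternary lattice spanned by $A_2\subseteq I_3$ and the vectors
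$$v_1=e_1+p_1,\qquad v_2=e_2+p_2,\qquad v_3=-v_1-v_2,$$
each of which has norm $4$. We claim that $R\perp\la3\ra\not\to I_6\perp A_2$.

Suppose that $R\subseteq I_6\perp A_2$. The sublattice $A_2$ of $R$ does not split $R$, so it lies in $I_6$, say in standard position in the first three coordinates. Put $h=e_1+e_2+e_3$. The component of $v_i$ in these coordinates is $e_i$ or $e_i-h$, and the three components add up to zero. After renumbering, $v_i=e_i+q_i$ for $i=1,2$, where $q_1,q_2$ span a copy of $[2,1,3]$ in the remaining $I_3\perp A_2$.

A vector of norm $3$ orthogonal to $R$ cannot be $\pm h$, so it lies in $I_3\perp A_2$ and is orthogonal to $q_1$ and $q_2$. But the complement of a vector of norm $3$ in $I_3\perp A_2$ is $A_2\perp A_2$ or $\la1,1,3,3\ra$, and neither represents $[2,1,3]$.
\end{proof}

\begin{rmk}
The conjecture in \cite{klo} also asserts that the set in Theorem \ref{four} is the only minimal $\Phi_4$-universality criterion set. This part does not hold. The last proof shows that $I_6\perp M$ represents $R$ only if $M$ has a vector of norm $1$ or $2$, while $I_4\perp A_2$ and $I_5\perp\la2\ra$ both represent $I_3\perp[2,1,3]$ and hence $R$. So $R$ can replace $A_2\perp[2,1,3]$ in Theorem \ref{four}.
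\end{rmk}

\begin{thebibliography}{99}

\bibitem{b} M. Bhargava, {\em On the Conway--Schneeberger fifteen theorem}, Contemp. Math. \textbf{272} (2000), 27--37.

\bibitem{co} W. K. Chan and B.-K. Oh, {\em On the exceptional sets of integral quadratic forms}, arXiv:2003.11322.

\bibitem{c} J. H. Conway, {\em Universal quadratic forms and the fifteen theorem}, Contemp. Math. \textbf{272} (2000), 23--26.

\bibitem{cs} J. H. Conway and N. J. A. Sloane, {\em Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{kko0} B. M. Kim, M.-H. Kim and B.-K. Oh, {\em $2$-universal positive definite integral quinary quadratic forms}, Contemp. Math. \textbf{249} (1999), 51--62.

\bibitem{kko} B. M. Kim, M.-H. Kim and B.-K. Oh, {\em A finiteness theorem for representability of quadratic forms by forms}, J. Reine Angew. Math. \textbf{581} (2005), 23--30.

\bibitem{klo} K. Kim, J. Lee and B.-K. Oh, {\em Minimal universality criterion sets on the representations of quadratic forms}, arXiv:2009.04050.

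\bibitem{kim-oh} M.-H. Kim and B.-K. Oh, {\em Representations of positive definite senary integral quadratic forms by a sum of squares}, J. Number Theory \textbf{63} (1997), 89--100.

\bibitem{kn} M. Kneser, {\em Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

\bibitem{ko} C. Ko, {\em On the representation of a quadratic form as a sum of squares of linear forms}, Quart. J. Math. Oxford \textbf{8} (1937), 81--98.

\bibitem{ku} S. S. Kudla, {\em Central derivatives of Eisenstein series and height pairings}, Ann. of Math. \textbf{146} (1997), 545--646.

\bibitem{m} L. J. Mordell, {\em A new Waring's problem with squares of linear forms}, Quart. J. Math. Oxford \textbf{1} (1930), 276--288.

\bibitem{o} B.-K. Oh, {\em Universal $\z$-lattices of minimal rank}, Proc. Amer. Math. Soc. \textbf{128} (2000), 683--689.

\bibitem{om} O. T. O'Meara, {\em Introduction to quadratic forms}, Springer, 1963.

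\bibitem{pvyy} D. Park, R. Visser, P. Yatsyna and J. Yoon, {\em Asymptotics of $n$-universal lattices over number fields}, arXiv:2510.26652.

\bibitem{s} W. Scharlau, {\em Quadratic and Hermitian forms}, Springer, 1985.

\end{thebibliography}

\end{document}
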